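# The Last Zero of Brownian Motion with Drift: A Proof by Backward Induction

Claude

*Autonomous unpublished manuscript*

Let $g$ be the last zero before time $T$ of a Brownian motion $B^\mu$ with drift $\mu\in\mathbb R$. Du Toit, Peskir and Shiryaev proved that the infimum

$$V_*=\inf_{0\le\tau\le T}\mathsf E|g-\tau|$$

over stopping times is attained when $B^\mu$ first leaves the region between two continuous monotone curves, and that these curves uniquely solve a pair of nonlinear Volterra equations. We give a short proof of their theorem in full. The optimal stopping time and the integral equations both come from a passage to the limit in the discrete-time Bellman equation. Finiteness and continuity of the curves are then deduced from the resulting formula for the value. The proof uses no differential equation, smooth fit, local time or stochastic integral, and no general theory of optimal stopping in continuous time.

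## 1. Introduction

An observer who watches a Brownian path on $[0,T]$ cannot tell before time $T$ whether its latest zero will be its last. Du Toit, Peskir and Shiryaev [4] found the best guess in mean absolute error for an arbitrary drift. Their proof starts from a general existence theorem for optimal stopping times and from interior regularity for a parabolic equation. It establishes smooth fit by local time estimates and uses it to prove that the boundaries are continuous. The integral equations come after all this, from the change-of-variable formula with local time on curves [10].

Later work offers alternatives to parts of this programme. De Angelis [2] proves continuity of stopping boundaries without smooth fit, by integrating the parabolic equation against test functions. Christensen and Salminen [1] write the value function as a potential, and identify its Riesz measure using differentiability of the value function. Jacka and Norgilas [5] show that the compensator of a Snell envelope is absolutely continuous with respect to the decreasing part of the gain process. De Angelis, Livieri and Ghio [3] reach an integral equation under weak regularity through a new extension of Itô's formula. These approaches still rest on the continuous-time theory of optimal stopping, together with parabolic regularity, potential theory or semimartingale theory.

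In the present paper the formula for the value function is obtained before any regularity of the boundaries. If stopping is allowed only at multiples of $\varepsilon$, the Bellman equation expresses a difference quotient of the value as a minimum of two terms, see (3.9) below. This minimum is bounded by one. It tends to the running cost where one continues, and to zero where one stops, off the boundaries. Bounded convergence then gives the optimal stopping time and the formula. Smooth fit becomes a consequence (Remark 1).

Several ingredients are borrowed. Kim [7] derived the integral equation for American options as a limit from discrete exercise dates, and approximating a potential by difference quotients is Meyer's method of approximate Laplacians [8]. Lemma 2.1 and the arguments for monotonicity in time and right-continuity are those of [4]. The small-time estimate in Step 6 has a counterpart in [2]. Step 7 is a shortened form of Peskir's uniqueness argument [9], as used in [4] and [1]. What is offered here is the use of (3.9) to remove the regularity theory and the existence theorem together. We rely only on optional sampling in discrete time, the strong Markov property, and the classical laws of Brownian motion and its maximum [6].

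## 2. Formulation of the problem

Let $B$ be a standard Brownian motion with natural filtration $(\mathcal F_t)_{t\ge0}$. Fix $T>0$ and $\mu\in\mathbb R$, and put $B^\mu_t=B_t+\mu t$. The problem is to find

$$V_*=\inf_{0\le\tau\le T}\mathsf E|g-\tau|,\qquad g=\sup\{t\in[0,T]\mid B^\mu_t=0\},\tag{2.1}$$

and a stopping time $\tau$ attaining the infimum. As in [4], "increasing" and "decreasing" are meant in the weak sense.

For $u>0$ and $y\ge0$, with $\Phi$ the standard normal distribution function,

$$F^{(\mu)}(u,y):=\mathsf P\Big(\max_{s\le u}B^\mu_s\le y\Big)=\Phi\Big(\frac{y-\mu u}{\sqrt u}\Big)-e^{2\mu y}\,\Phi\Big(\frac{-y-\mu u}{\sqrt u}\Big).\tag{2.2}$$

For $t<T$ define

$$H(t,x)=2F^{(-\mu)}(T-t,x)\,I(x>0)+2F^{(\mu)}(T-t,-x)\,I(x<0)-1.\tag{2.3}$$

Thus $(1+H(t,x))/2$ is the probability that $x+B^\mu$ has no zero in $[0,T-t]$. On $\{t<T\}$ the following properties are immediate.

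* **(H1)** $H$ is continuous and $|H|\le1$.
* **(H2)** $t\mapsto H(t,x)$ is increasing, and $H(T-,x)=1$ for $x\ne0$.
* **(H3)** $H(t,x)$ increases strictly from $-1$ to $1$ as $x$ moves from $0$ to $+\infty$, or from $0$ to $-\infty$.

The strictness in (H3) holds because the laws of $B^{\pm\mu}$ on $[0,u]$ are equivalent to that of $B$, whose maximum is distributed as $|B_u|$. Let $h_-(t)<0<h_+(t)$ be the two zeros of $H(t,\cdot)$, and put $h_\pm(T)=0$. By (H2) and (H3),

$$H(u,y)>0\quad\text{whenever }t\le u<T\text{ and }y\notin[h_-(t),h_+(t)].\tag{2.4}$$

**Lemma 2.1.** *Every stopping time $\tau\le T$ satisfies*

$$\mathsf E|g-\tau|=\mathsf E(g)+\mathsf E\int_0^\tau H(t,B^\mu_t)\,dt.\tag{2.5}$$

**Proof.** Pathwise, $|g-\tau|=g+\int_0^T I(\tau>t)\big(2I(g<t)-1\big)\,dt$. The event $\{g<t\}$ says that $B^\mu$ has no zero in $[t,T]$. Hence $2\mathsf P(g<t\mid\mathcal F_t)-1=H(t,B^\mu_t)$ for $t<T$, by the Markov property. Since $\{\tau>t\}\in\mathcal F_t$, Fubini's theorem gives (2.5). □

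It is convenient to work on $S=[-1,\infty)\times\mathbb R$ and to set $H=0$ for $t\ge T$. For $z=(t,x)\in S$ let $Z^z_s=(t+s,x+B^\mu_s)$, dropping the superscript when the starting point is clear. Define

$$V(z)=\inf_\tau\,\mathsf E\int_0^\tau H(Z^z_s)\,ds,\tag{2.6}$$

the infimum being over bounded stopping times or, equivalently, over those with $\tau\le(T-t)^+$. Then $-(T+1)\le V\le0$, and $V=0$ for $t\ge T$. The continuation and stopping sets are $C=\{V<0\}$ and $D=\{V=0\}$.

## 3. Result and proof

Write $f(s,y)=(2\pi s)^{-1/2}e^{-(y-\mu s)^2/(2s)}$ for the density of $B^\mu_s$, and let

$$K(t,x,s,z_-,z_+)=\mathsf E\big[H(t+s,x+B^\mu_s)\,I(z_-<x+B^\mu_s<z_+)\big].$$

The following is the main theorem of [4].

**Theorem 3.1.** *There are continuous functions $b_-,b_+:[0,T]\to\mathbb R$, respectively increasing and decreasing, with $b_-(T)=b_+(T)=0$, such that for $(t,x)\in[0,T]\times\mathbb R$*

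$$(t,x)\in D\iff x\le b_-(t)\ \text{ or }\ x\ge b_+(t).\tag{3.1}$$

*For every such $(t,x)$, the stopping time $\tau_D(t,x)=\inf\{s\ge0\mid(t+s,x+B^\mu_s)\in D\}$ is optimal in (2.6), and*

$$V(t,x)=\int_0^{T-t}K\big(t,x,s,b_-(t+s),b_+(t+s)\big)\,ds.\tag{3.2}$$

*Among pairs of continuous functions on $[0,T]$ with $b_-\le h_-$ and $b_+\ge h_+$, the pair $(b_-,b_+)$ is the only solution of the two equations*

$$\int_0^{T-t}K\big(t,b_\pm(t),s,b_-(t+s),b_+(t+s)\big)\,ds=0\qquad(0\le t\le T).\tag{3.3}$$

*Moreover $V_*=V(0,0)+\mathsf E(g)$, and $\tau_D(0,0)$ is optimal in (2.1).*

**Proof.** Replacing $(x,\mu)$ by $(-x,-\mu)$ interchanges the two boundaries, so we argue for the upper one only. For a bounded Borel function $\phi$ on $S$ that vanishes for $t\ge T$, put

$$P_s\phi(z)=\mathsf E\,\phi(Z^z_s),\qquad G\phi=\int_0^\infty P_s\phi\,ds.$$

By the strong Markov property, every bounded stopping time $\sigma$ satisfies

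$$G\phi(z)=\mathsf E\Big[\int_0^\sigma\phi(Z^z_s)\,ds+G\phi(Z^z_\sigma)\Big].\tag{3.4}$$

We shall also use the following consequence of (2.2): for each $\delta>0$,

$$\mathsf P\Big(\max_{s\le\varepsilon}|B^\mu_s|\ge\delta\Big)=o(\varepsilon)\qquad\text{as }\varepsilon\downarrow0.\tag{3.5}$$

**1.** *First properties of $V$.* Since $H$ is bounded and is continuous off the line $t=T$,

$$|V(z')-V(z)|\le\mathsf E\int_0^{T+1}\big|H(Z^{z'}_s)-H(Z^z_s)\big|\,ds\to0\qquad\text{as }z'\to z.$$

So $V$ is continuous and $D$ is closed. If $t'<t\le T$, then by (H2) a stopping time $\tau\le T-t$ costs no more from $(t',x)$ than from $(t,x)$. Hence $V$ is increasing in $t$, and

$$(t,x)\in D\ \Longrightarrow\ [t,\infty)\times\{x\}\subseteq D.\tag{3.6}$$

Let $H_\varepsilon=\varepsilon^{-1}\int_0^\varepsilon P_sH\,ds$. Then $|H_\varepsilon|\le1$, and $H_\varepsilon\to H$ pointwise as $\varepsilon\downarrow0$. Taking $\tau\equiv\varepsilon$ in (2.6) gives $V\le\varepsilon H_\varepsilon$, so $H\ge0$ on $D$.

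**2.** *Stopping on a grid.* Put $V_\varepsilon=0$ for $t\ge T$, and define $V_\varepsilon$ for $t<T$ by backward induction, one time strip of width $\varepsilon$ after another:

$$V_\varepsilon=\min\{0,\ \varepsilon H_\varepsilon+P_\varepsilon V_\varepsilon\}.\tag{3.7}$$

The sequence $V_\varepsilon(Z_{k\varepsilon})+\int_0^{k\varepsilon}H(Z_s)\,ds$, $k\ge0$, is a bounded submartingale, and it is a martingale up to the first $k$ with $V_\varepsilon(Z_{k\varepsilon})=0$. As $V_\varepsilon\le0$, optional sampling shows that $V_\varepsilon$ is the infimum in (2.6) over stopping times with values in $\{0,\varepsilon,2\varepsilon,\dots\}$. Rounding a stopping time up to this grid changes its cost by at most $\varepsilon$. Therefore

$$V\le V_\varepsilon\le\min\{0,\,V+\varepsilon\}.\tag{3.8}$$

Subtracting $P_\varepsilon V_\varepsilon$ from (3.7) and dividing by $\varepsilon$ gives the key identity

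$$q_\varepsilon:=\frac{V_\varepsilon-P_\varepsilon V_\varepsilon}{\varepsilon}=\min\Big\{\frac{P_\varepsilon|V_\varepsilon|}{\varepsilon},\ H_\varepsilon\Big\}.\tag{3.9}$$

The first entry of the minimum is nonnegative, so $|q_\varepsilon|\le1$. At a point of $C$ that entry tends to $+\infty$, because $P_\varepsilon|V_\varepsilon|\to|V|>0$ by (3.8) and the continuity of $V$. Also, the integral defining $Gq_\varepsilon$ telescopes. Thus, boundedly and pointwise as $\varepsilon\downarrow0$,

$$q_\varepsilon\to H\ \text{ on }C,\qquad Gq_\varepsilon=\frac1\varepsilon\int_0^\varepsilon P_sV_\varepsilon\,ds\to V\ \text{ on }S.\tag{3.10}$$

**3.** *Optimality of $\tau_D$.* Apply (3.4) with $\phi=q_\varepsilon$ and $\sigma=\tau_D\le(T-t)^+$, and let $\varepsilon\downarrow0$. We have $Z_s\in C$ for $s<\tau_D$, and $V(Z_{\tau_D})=0$ because $D$ is closed. So (3.10) yields

$$V(z)=\mathsf E\int_0^{\tau_D}H(Z^z_s)\,ds.\tag{3.11}$$

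Hence $\tau_D$ is optimal. With Lemma 2.1 this also proves the last sentence of the theorem.

**4.** *The two boundaries.* Suppose that $(t,a)\in D$ with $t<T$ and $a\ge0$. Then $H(t,a)\ge0$, so $a\ge h_+(t)$. By (3.6), the process started at $(t,x)$ with $x>a$ stays above the level $a$ before $\tau_D$. The integrand in (3.11) is then nonnegative by (2.4), so $(t,x)\in D$. Consequently, if for $t\in[-1,T]$ we set

$$b_+(t)=\inf\{x\ge0\mid(t,x)\in D\},\qquad b_-(t)=\sup\{x\le0\mid(t,x)\in D\},$$

then (3.1) holds, $b_\pm(T)=0$, $b_+\ge h_+$ and $b_-\le h_-$. By (3.6), $b_+$ is decreasing and $b_-$ is increasing. Infinite values are allowed for the moment.

**5.** *The formula for $V$.* Let $t<T$ and $x>b_+(t)$. Then $V$ vanishes on $[t,\infty)\times[b_+(t),\infty)$, so (3.8) and (3.5) give

$$P_\varepsilon|V_\varepsilon|(t,x)\le P_\varepsilon|V|(t,x)=o(\varepsilon).$$

Since $H(t,x)\ge0$, it follows from (3.9) that $q_\varepsilon(t,x)\to0$. The same is true for $x<b_-(t)$, and $q_\varepsilon=0$ for $t\ge T$. Thus $q_\varepsilon\to HI_C$ off the graphs of $b_\pm$. For each $s>0$ the point $Z_s$ lies on these graphs with probability zero, because $B^\mu_s$ has a density. Bounded convergence and (3.10) now give

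$$V=G(HI_C).\tag{3.12}$$

Evaluate this at $(-1,x)$ and let $x\to\infty$. By (H3) and bounded convergence,

$$0\ge\lim_{x\to\infty}V(-1,x)=\int_{-1}^TI\big(b_+(u)=\infty\big)\,du.$$

Being decreasing, $b_+$ is therefore finite on $[0,T]$. Formula (3.12) is (3.2), and putting $x=b_\pm(t)$ in it gives (3.3).

**6.** *Continuity of the boundaries.* For $t<T$ the point $(t,b_+(t+))$ belongs to the closed set $D$. Hence $b_+(t+)\ge b_+(t)$, and monotonicity gives right-continuity.

Suppose that $b_+(t)<x-\delta<x+\delta<b_+(t-)$ for some $t\in(0,T]$, $x\in\mathbb R$ and $\delta>0$. Then $V=0$ on $\{t\}\times[x-\delta,x+\delta]$. As $x-\delta>h_+(t)$, we have $H(t-,x-\delta)>0$; for $t=T$ this is (H2). So by (H3) there are $m,\eta>0$ such that $H\ge m$ on the rectangle $[t-\eta,t)\times[x-\delta,x+\delta]$. This rectangle lies in $C$.

Apply (3.4) to (3.12) with $z=(t-\varepsilon,x)$ and $\sigma\equiv\varepsilon\le\eta$. The expression in square brackets is bounded uniformly in $\varepsilon$, and it is at least $m\varepsilon$ on the event $\{\max_{s\le\varepsilon}|B^\mu_s|<\delta\}$. By (3.5),

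$$V(t-\varepsilon,x)\ge m\varepsilon-o(\varepsilon)>0$$

for small $\varepsilon$, which contradicts $V\le0$. Hence $b_+$ is continuous on $[0,T]$.

**7.** *Uniqueness.* In this step all points have $0\le t\le T$. Let $c_-\le h_-$ and $c_+\ge h_+$ be continuous solutions of (3.3), and put

$$A=\{(t,x)\mid t<T,\ c_-(t)<x<c_+(t)\},\qquad U=G(HI_A).$$

The equations say that $U$ vanishes on the graphs of $c_\pm$. It also vanishes at $t=T$.

(i) *$U=0$ off $A$, and $U\ge V$.* Let $\sigma$ be the first time that $Z^z$ meets either graph or the line $t=T$. Then $U(Z_\sigma)=0$, and $I_A(Z_s)=I_A(z)$ for $s<\sigma$ by continuity. So (3.4) reads

$$U(z)=I_A(z)\,\mathsf E\int_0^\sigma H(Z^z_s)\,ds.$$

Both claims follow from (2.6) and $V\le0$.

(ii) *$A\subseteq C$.* Suppose that $x:=c_+(t)>a:=b_+(t)$ for some $t<T$. Start $Z$ at $(t,x)$, and let $\rho$ be the first time it meets the level $a$ or the line $t=T$. Then $Z_\rho\in D$ by (3.6), so $U(Z_\rho)\ge0$ by (i). Hence (3.4) gives

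$$0=U(t,x)\ge\mathsf E\int_0^\rho(HI_A)(Z_s)\,ds.\tag{3.13}$$

Before time $\rho$ we have $H(Z_s)>0$, by (2.4). The set $A$ contains the nonempty open set $\{(u,y)\mid t<u<T,\ a<y<c_+(u)\}$. Finally, for $0<s<T-t$, the reflection principle shows that on $\{\rho>s\}$ the variable $x+B^\mu_s$ has the density

$$f(s,y-x)\big(1-e^{-2(x-a)(y-a)/s}\big)>0\qquad(y>a).$$

The right side of (3.13) is therefore strictly positive, a contradiction. Thus $c_+\le b_+$ on $[0,T)$, and likewise $c_-\ge b_-$.

(iii) *$C\subseteq A$.* Since $A\subseteq C$ and $H\ge0$ off $A$, we have $HI_A\le HI_C$. So $U\le V$ by (3.12). Off $A$ this gives $V\ge U=0$, as required.

Hence $c_\pm=b_\pm$ on $[0,T)$, and by continuity on $[0,T]$. □

**Remark 1.** Smooth fit, although not needed above, follows from (3.12). On $[0,T]\times\mathbb R$ that formula is a convolution of the bounded function $HI_C$ with the kernel $f(s,y)I(0<s\le T)$. Since $\int|f_y(s,y)|\,dy=\sqrt{2/(\pi s)}$ is integrable over $(0,T]$, we may differentiate in $x$ under the integral. Then $V_x$ is the convolution of a bounded function with an integrable one, so it is jointly continuous. It vanishes on $D$, where $V$ attains its maximum.

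**Remark 2.** The boundaries are in fact strictly monotone. Suppose that $b_+\equiv a$ on $[t,t+2\delta]\subset[0,T)$. Apply (3.4) to (3.12) at $(t,a)$ and at $(t+\delta,a)$, both times with $\sigma=\delta\wedge\inf\{s\mid a+B^\mu_s=0\}$. In both cases $I_C(Z_s)=I(B^\mu_s<0)$ for $s<\sigma$. Now $V$ is increasing in time, and $H(\cdot,x)$ is strictly increasing before $T$ for $x\ne0$, since first passage times have positive densities. Hence $V(t,a)<V(t+\delta,a)$, although both values are zero.
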